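\documentclass[reqno,11pt]{amsart}
\usepackage{a4,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\var}{var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Iso-resonant potentials in odd dimensions]{Compactness of the iso-resonant sets of Gevrey potentials in all odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cI_R(V_0)$ consist of the smooth real potentials supported in $\overline B_R(0)\subset\R^d$ whose Schr\"odinger operators have the same resonances as $-\Delta+V_0$. Hislop and Wolf proved that this set is compact for $d=1,3$. We prove that it is compact in the $C^\infty$-topology for every odd $d\ge5$, provided that $V_0$ lies in a Gevrey class whose order $\alpha_d>1$ depends only on $d$. Such $V_0$ are dense and may have any size and sign. No a priori bound is imposed on the other members of $\cI_R(V_0)$. The proof replaces the Sobolev inequality by a positivity property of the heat invariants in the complex domain.
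\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the problem and results}\label{sec:intro}

Let $d\ge3$ be odd, and let $H_V=-\Delta+V$ act on $L^2(\R^d)$, with $V$ real, smooth and compactly supported. If $\chi\in C_0^\infty(\R^d)$ equals one near the support of $V$, then $\chi(H_V-\lambda^2)^{-1}\chi$ continues meromorphically from $\Im\lambda\gg0$ to $\C$. Its poles, including those that come from eigenvalues, are the resonances of $H_V$. We count them as the zeros of the entire function $D_V(\lambda)=\det_d(I+V(H_0-\lambda^2)^{-1}\chi)$; see \cite[Section 2]{HW} and \cite[Chapter 3]{DZ}.

Given $V_0\in C_0^\infty(\overline B_R(0);\R)$, its \textbf{iso-resonant set} $\cI_R(V_0)$ consists of all $V\in C_0^\infty(\overline B_R(0);\R)$ having the same resonances, with the same multiplicities. Hislop and Wolf \cite{HW} proved that $\cI_R(V_0)$ is compact for $d=1,3$, and explained why their argument stops at $d=4$. We treat all the remaining odd dimensions. Recall that $V_0$ is \emph{Gevrey of order $\alpha$} if its derivatives of order $m$ are bounded by $C^{m+1}m!^{\alpha}$.

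\begin{theorem}\label{thm:main}
For every odd $d\ge5$ there is an $\alpha_d>1$ with the following property. If $V_0\in C_0^\infty(\overline B_R(0);\R)$ is Gevrey of order $\alpha_d$, then $\cI_R(V_0)$ is compact in the $C^\infty$-topology.
\end{theorem}

These $V_0$ form a dense linear subspace of $C_0^\infty(\overline B_R(0);\R)$. It contains $f(x)\exp(-(R^2-|x|^2)_+^{-k})$ for every real-analytic $f$ and every $k\ge k(d)$. By Smith and Zworski \cite{SZ}, a bounded, compactly supported real potential that is iso-resonant with a smooth one is smooth. So the theorem is unchanged if bounded potentials are admitted to $\cI_R(V_0)$.

The resonances determine the coefficients $Q_j(V)$, $j>d/2$, of the expansion
\[
{\rm Tr}\,(e^{-tH_V}-e^{-tH_0})\sim(4\pi t)^{-d/2}\sum_{j\ge1}Q_j(V)(-t)^j .
\]
Theorem \ref{thm:main} follows from an a priori estimate in terms of these heat invariants.

\begin{theorem}\label{thm:bound}
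For every odd $d\ge5$ there is a $\beta\in(0,\frac12)$ such that the following holds with $\alpha_d=1+\beta/2$. If $V\in C_0^\infty(\overline B_R(0);\R)$ satisfies
\begin{equation}\label{eq:hyp}
|Q_j(V)|\le A^j\,j!^{\,2\alpha_d-1}\qquad\text{for all }j\ge d,
\end{equation}
then $|\wh V(\xi)|\le C\exp(-|\xi|^{1-\beta})$ on $\R^d$, where $C$ depends only on $d$, $R$ and $A$.
\end{theorem}

The problem goes back to Br\"uning \cite{Br}, who proved compactness of iso-spectral potentials on closed manifolds of dimension at most three. Donnelly \cite{Do} obtained compactness in higher dimensions for families that are bounded in $H^s$ with $s>d/2-2$, and for families of nonnegative potentials when $d\le9$; see also the survey \cite{DH}. Christiansen \cite{Ch2} proved the iso-resonant result for $d=2$. Her nontrivial complex potentials without resonances \cite{Ch1} show that $V$ must be assumed real.

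In \cite{Br,Do,HW}, the nonlinear terms of $Q_j$ are absorbed into its leading term, a multiple of $\|\nabla^{j-2}V\|_2^2$, starting from a bound on $\|V\|_2$. For $d\ge5$ such a bound does not prevent concentration, since $\|\sigma^{-2}W(\cdot/\sigma)\|_2\to0$ as $\sigma\to0$. To our knowledge, no compactness theorem without a condition of size or sign was known in these odd dimensions.

We do not settle the case of an arbitrary smooth $V_0$. To exclude concentration at scale $\sigma$ we use invariants $Q_j$ whose index is a large power of $1/\sigma$, and the Gevrey condition controls these. We have not computed $\alpha_d$.

\subsection{Idea of the proof and contents}

A potential concentrating at scale $\sigma$ behaves like an analytic function with singularities at distance $\sigma$ from $\R^d$. These need not be visible in the growth of the $Q_j$. The double poles of a reflectionless potential of one variable, which have trivial monodromy \cite{DG}, are invisible. We show that an invisible singularity cannot lie on a strictly curved boundary. Compact support allows us to arrange that the first singularity does.

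In section \ref{sec:heat} we write $Q_j$ as a sum over loops, following Ba\~nuelos and S\'a Barreto \cite{BS}. Cutting a loop at two complex conjugate points produces a square, in the spirit of reflection positivity \cite{OS}. In section \ref{sec:continuation} we show that the cut can be confined to a region far from the singularities. Small invariants then force the Hadamard series to continue past its natural radius of convergence, and the wave equation carries this gain to the singularities. In section \ref{sec:bounds} we invert a local X-ray transform to improve the regularity of $V$, and prove Theorem \ref{thm:bound} by continuity in $\sigma$. The flatness behind this step has a precedent in the theorem of Berest and Veselov \cite{BV} that the poles of potentials intertwined with the Laplacian lie on hyperplanes. Theorem \ref{thm:main} is deduced in section \ref{sec:compact}. Two appendices contain the auxiliary estimates.

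\subsection{Notation}

We put $\wh V(\zeta)=\int Ve^{-i\zeta\cdot x}dx$, and $d\xi$ includes the factor $(2\pi)^{-d}$. For $z\in\C^d$ we write $z^2=z\cdot z$ for the bilinear square. The letter $\omega$ denotes a real unit vector, and $\hat\xi=\xi/|\xi|$. In sections \ref{sec:heat} and \ref{sec:continuation}, the positive constants $C,c,\delta,\delta_i$ depend only on $d$.

\section{Heat invariants and the Hadamard series}\label{sec:heat}

\subsection{Formulas for the Hadamard coefficients}

Let $W$ be real on $\R^d$, with $\wh W$ continuous and of Gaussian decay, so that $W$ is entire. For $z,z'\in\C^d$ put $w=z-z'$ and $x=(z+z')/2$. Let $\mathsf b$ be the Brownian bridge in $\R^d$ with covariance $2(\min(\theta,\theta')-\theta\theta')$. The Feynman--Kac formula gives the Hadamard coefficients through the formal series
\begin{equation}\label{eq:FK}
\sum_{j\ge0}a_j(z,z')\tau^j=\E\exp\Big(\tau\int_0^1W\big(z'+\theta w+i\sqrt\tau\,\mathsf b(\theta)\big)d\theta\Big),
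\end{equation}
where $W$ is expanded in powers of $\sqrt\tau$. They are symmetric in $z,z'$. We have $a_0=1$, $a_1$ is the mean of $W$ over $[z',z]$, and
\begin{equation}\label{eq:transport}
(j+1+w\cdot\nabla_z)a_{j+1}=(-\Delta_z+W(z))a_j,\qquad Q_j(W)=\int a_j(x,x)\,dx .
\end{equation}

Suppose that $|W|\le M$ within distance $l$ of $[z',z]$ in $\C^d$. Cauchy's estimates and Gaussian moments give
\begin{equation}\label{eq:cauchy}
|a_j(z,z')|\le\sum_{n=1}^j\frac{(CM)^n}{n!}\Big(\frac{Cj}{l^2}\Big)^{j-n},\qquad j\ge1 .
\end{equation}
If $e^{\tau a_1}$ is factored out of \eqref{eq:FK}, each remaining factor $W$ carries at least $\tau^{3/2}$. Hence, for $l\le1\le M$,
\begin{equation}\label{eq:factor}
\sum_ja_j\tau^j=e^{\tau a_1}\Big(1+\sum_{i\ge1}r_i\tau^i\Big),\qquad |r_i|\le i!\,(CM^{2/3}l^{-2})^i .
\end{equation}

To a list $\Xi=(\xi_1,\dots,\xi_n)$ of vectors in $\R^d$ and times $\theta_1,\dots,\theta_n\in[0,1]$ we associate
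\[
\xi=\sum_i\xi_i,\qquad|\Xi|=\sum_i|\xi_i|,\qquad k(\theta)=\sum_{\theta_i>\theta}\xi_i-\frac\xi2 .
\]
The list is \emph{closed} if $\xi=0$. Let $\bar k=\int_0^1k$ and $\var k=\int_0^1|k-\bar k|^2$. Fourier inversion turns \eqref{eq:FK} into
\begin{equation}\label{eq:fourier}
\sum_ja_j\tau^j=1+\sum_{n\ge1}\frac{\tau^n}{n!}\int e^{i\xi\cdot x+iw\cdot\bar k+\tau\var k}\prod_i\wh W(\xi_i)\,d\xi_i\,d\theta_i .
\end{equation}
In particular we recover the formula of \cite{BS}, which is valid for all Schwartz potentials:
\begin{equation}\label{eq:Q}
Q_j(W)=\sum_{n=1}^j\frac1{n!\,(j-n)!}\int_{\xi=0}(\var k)^{j-n}\prod_i\wh W(\xi_i).
\end{equation}
Here the integral is over the closed lists and the times.

The \emph{Hadamard series} is
\[
U(\gamma;x,w)=\sum_{j\ge0}a_j(z,z')\frac{(\gamma/4)^j}{j!}.
\]
It is entire, by \eqref{eq:cauchy} with $l$ large. We denote by $\wh U(\gamma;\xi,w)$ the Fourier transform of $U-1$ in $x$. For the rest of this section we assume, with $B\ge1$, that
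\begin{equation}\label{eq:B}
\|e^{|\xi|}\wh W\|_1+\|e^{|\xi|}\wh W\|_\infty\le B .
\end{equation}

\begin{lemma}\label{lem:apriori}
We have $|Q_j(W)|\le e^{4B}j!\,4^{-j}$. With $v=\Im w$ and $L=(|\gamma|+|v|^2)^{1/2}$,
\begin{align}
|\wh U|&\le e^{CB}e^{-(1-L/2)|\xi|}&&\text{if }L\le2,\label{eq:U1}\\
|\wh U|&\le e^{CB}\exp\Big(\tfrac12\sqrt{|\gamma||\xi|^2+(v\cdot\xi)^2}-|\xi|\Big)&&\text{if }|L-2|\le\tfrac1{10},\ |v|\le\tfrac1{50}.\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}
For a closed list, Lemma \ref{lem:loop} gives $(\var k)^i\le16^{-i}(2i)!\,e^{|\Xi|}$. Inserting this in \eqref{eq:Q} proves the first bound. The kernel of a list in $\wh U$ is at most $(|\gamma|/4)^n\exp(\sqrt{|\gamma|\var k}+|v\cdot\bar k|)$. Since $|k|\le|\Xi|/2$, the exponent is at most $L|\Xi|/2$, which gives \eqref{eq:U1}. Lemma \ref{lem:ellipse} gives \eqref{eq:U2}.
\end{proof}

We also need to convert $U$ into a solution of the wave equation. On even functions of $t$, let
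\[
\cT=\prod_{i=1}^{(d-1)/2}(1-2i)(t\partial_t+1-2i)^{-1},\qquad \widetilde U(t,z,z')=\cT\big[U(w^2-t^2;x,w)\big].
\]
The operator $\cT$ is bounded in the supremum norm on any bounded star-shaped neighborhood of $0$: subtract a Taylor polynomial and integrate along rays. Its inverse is a differential operator. If $U(w^2-t^2;x,w)=\sum u_it^{2i}$, then \eqref{eq:transport} gives $(-\Delta_z+W)u_i=-(i+1)(4i+4-2d)u_{i+1}$. The eigenvalues of $\cT$ on $t^{2i+2}$ and $t^{2i}$ have the ratio $(2i+2-d)/(2i+1)$. Therefore
\begin{equation}\label{eq:wave}
(\partial_t^2-\Delta_z+W(z))\widetilde U=0=(\partial_t^2-\Delta_{z'}+W(z'))\widetilde U .
\end{equation}

\subsection{Cutting a loop in two}

Let $D=d+1$, which is even. For $v\in\R^D$ put
\[
u(s;x,v)=U(s^2-|v|^2;x,iv).
\]
The last coordinate of $v$ enters only through $|v|^2$. For real $s,x,v$ the points $z,z'$ are complex conjugates, so \emph{$u$ is real}. It is also even in $v$.

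Let $F(v,\xi)$ be a weight, $T=\tau+\tau'$ and $\tau_*=\tau\tau'/T$. A subset $I$ of a closed list $\Xi$ and its complement define two paths $k_1,k_2$. Let $\xi_I=\sum_{i\in I}\xi_i$ and
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_\Xi(\tau,\tau')&=\sum_I\tau^{|I|}\tau'^{\,n-|I|}\int_{[0,1]^n}\int_{\R^D}F(v,\xi_I)\,e^{S}\,dv\,d\theta,\\
S&=\tau\var k_1+\tau'\var k_2+v\cdot(\bar k_1-\bar k_2)-\frac{|v|^2}{4\tau_*}.
\end{split}
\end{equation}
This is the kernel of $\Xi$ when the series \eqref{eq:fourier} at $(\tau,-iv)$ and at $(\tau',iv)$ are paired with the weight $Fe^{-|v|^2/4\tau_*}$.

For $\tau,\tau'>0$, run $k_1$ for time $\tau$ and then $k_2$ for time $\tau'$. This gives a loop $k$ on a circle of length $T$, and
\begin{equation}\label{eq:square}
S=T\var k-\frac{|v-v_*(0)|^2}{4\tau_*},\qquad v_*(t)=2\int_t^{t+\tau}(k-\bar k),
\end{equation}
where mean and variance refer to normalized length. Moreover $\xi_I=-v_*'(0)/2$. After summation over $I$, the $n$ times are uniformly distributed on the circle. We may therefore average over the position of the cut, and obtain
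\begin{equation}\label{eq:glue}
\Phi_\Xi=(4\pi\tau_*)^{D/2}T^{n-1}\int_{[0,1]^n}e^{T\var k}\ \E\int_0^TF\big(v_*(t)+Z,-\tfrac12v_*'(t)\big)dt\,d\theta .
\end{equation}
Here $Z$ is a centered Gaussian vector in $\R^D$ with covariance $2\tau_*I$.

\begin{lemma}\label{lem:square}
For $0<s<2$ there are numbers $0\le\kappa_j(s)\le Cs^{2j}/j!$, independent of $W$, such that
\[
\int_{|v|<s}\int_{\R^d}\big(u(s;x,v)^2-1\big)\,dx\,dv=\sum_{j\ge1}\kappa_j(s)Q_j(W).
\]
\end{lemma}

\begin{proof}
Consider the kernel of a closed list $\Xi$ in the integral of $u(s)u(s')-1$ over $|v|<\min(s,s')$. Its Laplace transform in $(s^2/4,s'^2/4)$, evaluated at $(1/\tau,1/\tau')$, is $\tau\tau'\Phi_\Xi$ with $F=1$. Expand \eqref{eq:glue} in powers of $T$. The function $\tau\tau'(4\pi\tau_*)^{D/2}T^j$ is the Laplace transform of
\[
\sum_{i=0}^j\binom ji\int\frac{(s^2-|v|^2)_+^i\,(s'^2-|v|^2)_+^{j-i}}{4^j\,i!\,(j-i)!}\,dv .
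\]
Call its value at $s'=s$ $\kappa_j(s)$, and sum over the lists using \eqref{eq:Q}. The proof of Lemma \ref{lem:apriori} shows that the sums converge absolutely.
\end{proof}

\section{Continuation of the Hadamard series}\label{sec:continuation}

\begin{definition}
A potential $W$ as in section \ref{sec:heat} is \emph{$(B,J)$-admissible} if it satisfies \eqref{eq:B} and $|Q_j(W)|\le B\,j!\,100^{-j}$ for $d\le j\le J$.
\end{definition}

Throughout this section $W$ is $(B,J)$-admissible. We fix $r=1/100$ and $\gamma_0=4-r^2$.

\subsection{A flux formula}

The bound \eqref{eq:U1} ceases to decay in $\xi$ at $L=2$. The next proposition goes a fixed distance beyond this point.

\begin{proposition}\label{prop:flux}
There is a decomposition $U=U^\flat+U^\sharp$ into entire functions with the following property. Let $(\gamma,x,w)$ lie within distance $\delta_1$ of the set
\[
[-r^2,\gamma_0]\times\R^d\times\{ir\omega+w':\ |\omega|=1,\ w'\in\R^d,\ w'\perp\omega,\ |w'|\le3\}.
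\]
Then $|U^\flat|\le e^{CB}$. If also $|\gamma|\le3$, then $|U^\sharp|\le e^{CB-cJ}$.
\end{proposition}

\begin{proof}
1. Let $\chi$ be a smooth, radial, nonincreasing function on $\R^D$, equal to $1$ for $|v|\le r/2$ and to $0$ for $|v|\ge2r$, with nonzero gradient on $|v|=r$. Take $F(v,\xi)=|\xi\cdot\nabla\chi(v)|$ and
\[
G(s,s')=\iint F(v,\xi)\,\wh u(s;\xi,v)\,\wh u(s';-\xi,v)\,d\xi\,dv .
\]
The kernel of a closed list $\Xi$ in $G$ is
\begin{equation}\label{eq:contour}
\frac1{(2\pi i)^2}\oint\!\!\oint\Phi_\Xi(\tau,\tau')\,e^{s^2/4\tau+s'^2/4\tau'}\frac{d\tau\,d\tau'}{\tau\tau'} .
\end{equation}
We compare $\Phi_\Xi$ with the entire function
\[
\Phi^0_\Xi=2(4\pi\tau\tau')^{D/2}\sum_{j\ge\max(n,d)}\frac{T^{j-1-D/2}}{(j-n)!}\int_{[0,1]^n}(\var k)^{j-n}d\theta .
\]
Put $p=|\Xi|/4$ and $p_1=1+p$. We claim that
\begin{equation}\label{eq:real}
|\Phi_\Xi-\Phi_\Xi^0|\le C^ne^{Tp^2-cp}\qquad\text{for }p_1\tau,\ p_1\tau'\in[0.9,1.1].
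\end{equation}

We may assume that $p$ is large. The inner integral in \eqref{eq:glue} is half the total variation of $t\mapsto\chi(v_*(t)+Z)$, and it is bounded. Suppose first that $k-\bar k=\pm p\omega$ on two half circles. Then $v_*$ moves once back and forth between the points $\pm2p\min(\tau,\tau')\omega$. While $|v_*|\le1$, its velocity is $\pm4p\omega$, and $t$ and $t+\tau$ stay a fixed fraction of $T$ away from the jumps of $k$.

Now let $\var k\ge(1-c)p^2$ and $|Z|\le c$, with $c$ small. By Lemma \ref{lem:loop}, the curve $v_*+Z$ is uniformly close to such a model curve, and its direction is close to $\pm\omega$ in $|v|\le2r$. It therefore crosses the shell $r/2\le|v|\le2r$ exactly four times, each time monotonically in $|v|$. So the inner integral is \emph{exactly} $2$.

For all other loops $e^{T\var k}\le e^{Tp^2-cp}$, and the event $|Z|>c$ has probability at most $Ce^{-c'p}$. The terms with $j<d$ omitted from $\Phi^0_\Xi$ are polynomially bounded in $p$. This proves \eqref{eq:real}.

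\noindent
2. When $|p_1\tau-1|$ and $|p_1\tau'-1|$ are at most $0.1$, both $\Phi_\Xi$ and $\Phi_\Xi^0$ are bounded by $C^ne^{Cp}$. By the two-constants theorem in each variable, \eqref{eq:real} persists in a smaller fixed complex neighborhood of $p_1\tau=p_1\tau'=1$, with $\Re T$ for $T$ and a smaller $c$.

In \eqref{eq:contour} choose $|\tau|=|\tau'|=1/p_1$, and let $|s-2|,|s'-2|\le\delta_0$. In the neighborhood just found, the integrand for $\Phi_\Xi-\Phi_\Xi^0$ is at most $C^ne^{(4+C\delta_0-c)p}$. Outside it, the same bound holds for $\Phi_\Xi$ and $\Phi^0_\Xi$ separately. Indeed, if we replace $\tau,\tau'$ by their moduli, \eqref{eq:square} and $\var k\le p^2$ bound the exponent by $(4+C\delta_0)p_1$. But $\Re\,((4-|v|^2)/4\tau)$, or the same term for $\tau'$, is smaller than its modulus by $cp_1$.

We fix $\delta_0\le0.1$ so that $C\delta_0\le c$. Summing over the lists with \eqref{eq:B} and \eqref{eq:Q} gives
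\[
G(s,s')=\sum_{j\ge d}\tilde\kappa_j(s,s')Q_j(W)+G_1(s,s').
\]
Here $G_1$ is holomorphic and bounded by $e^{CB}$ for $|s-2|,|s'-2|\le\delta_0$. The $\tilde\kappa_j$ are polynomials. Integration over $|\tau|=|\tau'|=s_1^2/2j$ shows that $|\tilde\kappa_j|\le Cj^Cs_1^{2j}/j!$ for $|s|,|s'|\le s_1$, where $1\le s_1\le3$.

\noindent
3. Put $s_0=2-\delta_0/8$ and write $\wh u=\sum_m\wh u_m(\xi,v)(s-s_0)^m$. By admissibility, the terms with $j\le J$ may be included in $G_1$. By Lemma \ref{lem:apriori}, the others sum to at most $e^{CB-cJ}$ for $|s|,|s'|\le s_0+\delta_0/16$. Since $u$ is real, the coefficient of $(s-s_0)^m(s'-s_0)^m$ in $G$ is a square. Cauchy's estimate gives
\begin{equation}\label{eq:coeff}
\iint F\,|\wh u_m|^2\,d\xi\,dv\le e^{CB}(2/\delta_0)^{2m},\qquad m\le c_1J .
\end{equation}
For $|v|\le2r$ we have $L\le s_0+|s-s_0|$. So Lemma \ref{lem:apriori} also gives
\begin{equation}\label{eq:coeff2}
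|\wh u_m|\le e^{CB-\delta_0|\xi|/32}(16/\delta_0)^m,\qquad|\wh u_m|\le e^{CB+|\xi|}\,20^m .
\end{equation}

Let $1\le|\xi|\le c_1J/4$ and $|s-s_0|\le\delta_0/4$. We sum the Taylor series using the first bound in \eqref{eq:coeff2} for $m\le c|\xi|$, then \eqref{eq:coeff} up to $m=c_1J$, and then the second bound in \eqref{eq:coeff2}. Note that $F\ge c$ for $v$ near $r\hat\xi$. Let $f(\xi)$ be the $L^2$-norm of $\wh U(\gamma;\xi,iv)$ over a small fixed real neighborhood of $(\gamma,v)=(\gamma_0,r\hat\xi)$. We obtain
\begin{equation}\label{eq:f}
\int_{1\le|\xi|\le c_1J/4}e^{2c_2|\xi|}f(\xi)^2\,d\xi\le e^{CB}.
\end{equation}

\noindent
4. Write $w=w_\parallel\hat\xi+w_\perp$ with $w_\perp\cdot\hat\xi=0$. For small $h>0$ consider the domain
\[
|\gamma-\gamma_0|<2h,\qquad|w_\parallel-ir|<2h,\qquad|\Re w_\perp|<8,\qquad|\Im w_\perp|<r .
\]
On it $|\wh U|\le e^{CB+Ch|\xi|}$ by \eqref{eq:U2}; it is essential that $w_\perp$ does not occur in this bound. Apply \eqref{eq:smallness} in the variables $(\gamma-\gamma_0)/h$, $(w_\parallel-ir)/h$, $w_\perp$. On the domain of half the size we get
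\[
|\wh U|\le C_h\,f(\xi)^{c_3}e^{CB+Ch|\xi|},
\]
where $c_3\in(0,1)$ does not depend on $h$. Fix $h$ with $Ch\le c_2c_3/2$. By \eqref{eq:f}, the right side is then integrable against $e^{c|\xi|}$. As $U$ is even in $w$, the same holds near $w_\parallel=-ir$.

Let $U^\flat$ be $1$ plus the part of $U-1$ with frequencies $|\xi|\le c_1J/4$. Take $(\gamma,x,w)$ as in the statement. If $|\gamma-\gamma_0|\le h$ and $\hat\xi$ is within $h/10$ of $\pm\omega$, the last estimate applies. Otherwise Lemma \ref{lem:apriori} gives $|\wh U|\le e^{CB-c|\xi|}$, provided that $\delta_1$ is small. This bounds $U^\flat$. The bound for $U^\sharp$ follows from \eqref{eq:U1}.
\end{proof}

\subsection{Propagation towards the singularities}

Let $g:\R^d\to[1,1+\delta]$ have Lipschitz constant at most $1/2$. We call $g(\Re z)-|\Im z|$ the \emph{depth} of $z\in\C^d$. Let $M(l)$ be one plus the supremum of $|W|$ over the points of depth at least $l$, and put
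\[
\cE(l)=l^{-C}\exp\Big(CB+C\int_{l/4}^1M(l')^{1/2}dl'\Big).
\]

\begin{proposition}\label{prop:prop}
If $\delta$ is small, then for all $x_0\in\R^d$ and $\omega$ there are entire functions $\tilde a_j(z,z')$ with the following property. Let $b,b'\perp\omega$ be real, let $\lambda\in\C$, and let $|b|,|b'|,|\Re\lambda|,l\le\delta$. Suppose that $x_0+b+\lambda\omega$ and $x_0+b'+\lambda\omega$ have depth at least $l>0$. Then, for $z$ and $z'$ within $l/10$ of these two points,
\begin{align}
|\tilde a_j(z,z')|&\le C^jj!\,\cE(l),\label{eq:tilde}\\
|a_j(z,z')-\tilde a_j(z,z')|&\le C^jj!\,e^{CB-cJ}\qquad\text{if }|\Im\lambda|\le\tfrac12 .\label{eq:diff}
\end{align}
\end{proposition}

The segment $[z',z]$ is allowed to leave the region of positive depth.

\begin{proof}
Choose coordinates with $x_0=0$ and $\omega=e_1$. Let $P(t,z,z')$ solve the two commuting equations \eqref{eq:wave}, with the same four Cauchy data on $\{z_1=ir/2,\ z_1'=-ir/2\}$ as $\cT[U^\flat(w^2-t^2;x,w)]$. In the linear Cauchy--Kovalevskaya theorem the domain of existence depends only on the principal part \cite[Section 9.4]{Ho}. So $P$ is entire, and it is even in $t$. Consider the set
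\[
z_1=-z_1'=\tfrac{ir}2,\qquad z_\perp,z'_\perp\text{ real},\qquad t=is,\qquad s^2+|z_\perp-z'_\perp|^2\le4 .
\]
On it $w^2-t^2\in[-r^2,\gamma_0]$. Proposition \ref{prop:flux} and the Cauchy--Kovalevskaya estimate give $|P|\le e^{CB}$ in a fixed complex neighborhood of this set.

On a slice $z_1={\rm const}+iy$, $t={\rm const}+is$, with $\Im z_\perp$ and $z'$ fixed, the first equation reads
\[
\partial_y^2P=(\partial_s^2+\Delta_{\Re z_\perp}-W)P .
\]
This is a wave equation with time $y$. Suppose that $|W|\le m(y)^2$ on the sections of a backward light cone, where $m\ge1$ increases towards the vertex. The energy $\int(|\nabla P|^2+m^2|P|^2)$ of the sections then grows by a factor at most $(\sup m)^2\exp(2\int m\,dy)$. If the vertex has depth at least $3l/4$, the section at distance $y'$ from it has depth at least $\min(l+y',1)/2$. We apply this estimate to all complex translates of the cone by $cl$, and pass from $L^2$ to pointwise bounds by the mean value inequality.

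In this way we move $z_1$, and then $z'_1$, from the Cauchy surface to $\lambda$. The two distances add up to at most $\max(2|\Im\lambda|,r)+C\delta\le2+C\delta$. Their sum bounds the displacement of $(s,z_\perp-z_\perp')$. So for small $\delta$ the cones start in the neighborhood above, and $|P|\le\cE(l)$ for $|t|\le10\delta$.

Define $\tilde a_j$ by $\cT^{-1}P=\sum_j\tilde a_j\,(w^2-t^2)^j/(4^jj!)$. Since $|w|\le3\delta$, Cauchy's estimate gives \eqref{eq:tilde}. The difference $\widetilde U-P$ has the Cauchy data of $\cT U^\sharp$. When $|\Im\lambda|\le1/2$, the cones involve only $|\gamma|\le3$ and $|W|\le B$. The same argument then gives \eqref{eq:diff}.
\end{proof}

\begin{corollary}\label{cor:prop}
Let $z_0$ have depth at least $l\in(0,\delta]$, and let $z,z'$ lie within $l/20$ of $z_0$. If $l^2J\ge C\big(B+M(l/8)+(j+1)\log(1/l)\big)$, then
\[
|a_j(z,z')|\le2C^jj!\,\cE(l/2).
\]
\end{corollary}

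\begin{proof}
Write $z_0=x_0+iy\omega$ with $y\ge0$, and keep $z-z_0$ and $z'-z_0$ fixed. Consider $(a_j-\tilde a_j)/j!$ as a function of $\lambda$ in the pentagon
\[
|\Re\lambda|<\delta,\qquad0<\Im\lambda<g(x_0)-l/2-|\Re\lambda|/2 .
\]
It is bounded there by \eqref{eq:cauchy} and \eqref{eq:tilde}, and on the base by \eqref{eq:diff}. The angle at the apex exceeds $\pi/2$, so the base has harmonic measure at least $cl^2$ at $iy$. The two-constants theorem shows that the value at $iy$ has modulus at most one.
\end{proof}

\section{Uniform bounds on the potentials}\label{sec:bounds}

We prove Theorem \ref{thm:bound}. We shall choose constants $\vartheta,\kappa,1/q_1,1/q_2,\beta$, in this order, each small in terms of $d$ and the preceding ones. For $\sigma\in(0,1)$ put
\[
\eps=\sigma^{q_1},\qquad\Lambda=\sigma^{-q_2},\qquad\mu(k)=\min(\sigma k,k^{1-\beta}),
\]
\[
\Psi(\xi+i\eta)=\mu(|\xi|)-\frac{|\eta|^2}{4\eps\mu(|\xi|)} .
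\]
Consider the estimate
\begin{equation}\label{eq:H}
|\wh V(\zeta)|\le\Lambda\langle\xi\rangle^{-d-1}e^{-\Psi(\zeta)},\qquad\zeta=\xi+i\eta\in\C^d,\quad\xi\ne0 .
\end{equation}
It says that, up to very high frequencies, $V$ behaves like a holomorphic function in the curved tube $|\Im z|<\sigma(1+\eps|\Re z|^2)$.

\begin{proposition}\label{prop:boot}
There is a $\sigma_0=\sigma_0(d,R,A)>0$ with the following property. If $V\in C_0^\infty(\overline B_R(0);\R)$ satisfies \eqref{eq:hyp}, and satisfies \eqref{eq:H} for some $\sigma\le\sigma_0$, then \eqref{eq:H} holds with $\Lambda/2$ in place of $\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Lemma \ref{lem:gevrey}, $V$ is Gevrey of order $\alpha_d$. Hence $|\wh V(\zeta)|\le C_V\exp(R|\eta|-c_V|\xi|^{1/\alpha_d})$, where $1/\alpha_d>1-\beta$. Also $R|\eta|+\Psi(\zeta)\le(1+R^2)|\xi|^{1-\beta}$. So $\sup_\zeta|\wh V|\langle\xi\rangle^{d+1}e^{\Psi}$ is a bounded continuous function of $\sigma$. Therefore \eqref{eq:H} holds for all sufficiently small $\sigma$, depending on $V$. By Proposition \ref{prop:boot} it holds up to $\sigma=\sigma_0$. Now take $\eta=0$.
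\end{proof}

The rest of this section proves Proposition \ref{prop:boot}. We always assume that $\sigma$ is small in terms of $d,R,A$ and the constants above. Constants may now depend on these quantities, except in exponents of $\sigma$ and $\Lambda$ or where they are called \emph{absolute}. In those cases they depend only on $d$.

\subsection{Regularization}

Let $K>0$ satisfy $N:=\mu(K)\ge\Lambda^3$, and put $\rho=N/K\le\sigma$. Define the entire function $V_K=\varphi*V$, where
\[
\varphi(x)=e^{-N|x|^2/\rho^2}\prod_{i=1}^d\frac{\sin Kx_i}{\pi x_i}.
\]
Then $\wh\varphi$ is the indicator function of $[-K,K]^d$ convolved with a Gaussian. Consequently
\begin{equation}\label{eq:phi}
\begin{aligned}
|\wh\varphi(\zeta)|&\le e^{\rho^2|\eta|^2/4N}&&\text{for all }\zeta,\\
|1-\wh\varphi(\zeta)|&\le Ce^{\rho^2|\eta|^2/4N-N/16}&&\text{if }|\xi|\le K/2,\\
|\wh\varphi(\zeta)|&\le Ce^{\rho^2|\eta|^2/4N-\rho^2|\xi|^2/32N}&&\text{if }|\xi|\ge2\sqrt d\,K.
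\end{aligned}
\end{equation}
The Gaussian factor in $\varphi$ also gives
\begin{equation}\label{eq:tail}
|V_K(x+iy)|\le e^{-N|x|^2}\qquad\text{for }|x|\ge R+1,\quad|y|\le\rho\sigma^{-1/2}.
\end{equation}
By \eqref{eq:cauchy} and \eqref{eq:tail}, the region $|x|\ge R+2$ is negligible in all integrals below.

\begin{lemma}\label{lem:reg}
There is an absolute $c_0>0$ such that $\rho^{2j}|Q_j(V_K)|\le j!\,100^{-j}$ for $d\le j\le J:=\lfloor c_0N\rfloor$.
\end{lemma}

\begin{proof}
Since $\rho\le K^{-\beta}\le N^{-\beta}$, \eqref{eq:hyp} gives $\rho^{2j}|Q_j(V)|\le j!\,(A\rho)^j$ for $d\le j\le N$. To compare $Q_j(V_K)$ with $Q_j(V)$, note that $\mu(k)\ge N\log(1+k/K)$. Thus, for $i\le J$,
\[
(\rho|\Xi|)^{2i}\le(iN/J)^{2i}(1+|\Xi|/K)^{2J}\le(2i/c_0)^{2i}\prod_{n'=1}^ne^{2c_0\mu(|\xi_{n'}|)} .
\]
In \eqref{eq:Q} replace the factors $\wh V$ by $\wh V_K$ one at a time. For small $c_0$, \eqref{eq:H} and \eqref{eq:phi} give $e^{2c_0\mu}|\wh V-\wh V_K|\le C\Lambda\langle\xi\rangle^{-d-1}e^{-N/20}$ on $\R^d$. Hence, with absolute $C$,
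\[
\rho^{2j}|Q_j(V)-Q_j(V_K)|\le j!\,(C/c_0^2)^je^{C\Lambda-N/20}.
\]
It remains to choose $c_0$ with $(100C/c_0^2)^{c_0}\le e^{1/100}$.
\end{proof}

For $\rho_1\le\rho$, we call $W(x)=\rho_1^2V_K(\rho_1x)$ \emph{the potential in the unit $\rho_1$}. We have $Q_j(W)=\rho_1^{2j-d}Q_j(V_K)$. So $W$ is $(B,J)$-admissible whenever \eqref{eq:B} holds with $B\ge\rho_1^{-d}$.

\subsection{Bounds in the complex domain}

In this subsection and the next we take $N=\Lambda^5$. We require $1/\beta\ge6q_2+2$. Then $\mu(k)=\sigma k$ for $k\le\Lambda K$, and $\rho=\sigma$.

For $|x|\le R+2$, move the contour in the Fourier inversion formula for $V_K(x+iy)$ to $\eta=2\eps\mu(|\xi|)x$. Then \eqref{eq:H} and \eqref{eq:phi}, together with \eqref{eq:tail} for larger $|x|$, give
\begin{equation}\label{eq:curved}
|V_K(x+iy)|\le C\Lambda\quad\text{for }|y|\le h(x):=\sigma\big(1+\eps\min(|x|,R+2)^2-\eps^2\big).
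\end{equation}
The term $\eps^2$ absorbs the growth of $\wh\varphi$ on the contour. Our first aim is to replace $\Lambda$ by a power of $1/\sigma$ that does not depend on $q_1,q_2$.

\begin{lemma}\label{lem:flat}
In the unit $\sigma$, we have $|W(z)|\le\sigma^{-C_0}$ for $|\Im z|\le1-\kappa$, with $C_0$ absolute.
\end{lemma}

\begin{proof}
1. Here \eqref{eq:B} holds with $B=\Lambda\sigma^{-d}$. Apply Lemma \ref{lem:square} with $s=2-\kappa/4$. The terms with $j<d$ are at most $\Lambda^C$. Those with $d\le j\le J$ are controlled by Lemma \ref{lem:reg}, and the rest by Lemma \ref{lem:apriori}, because $\kappa J\gg B$. Now $(u-1)^2=(u^2-1)-2(u-1)$, and \eqref{eq:tail} gives $\|u-1\|_1\le C\sigma^{-d/2}\|u-1\|_2+1$. Hence
\begin{equation}\label{eq:uL2}
\int_{|v|<s}\int|u-1|^2\,dx\,dv\le\Lambda^C .
\end{equation}

\noindent
2. Let $m(y)=1+\sup_{|\Im z|\le y}|W|$. Since $m(1)\le\Lambda$, there is a $y\in[1-\kappa,1-\kappa/2]$ with $m(y+\sigma)\le2m(y)$. Suppose that $M:=m(y)>\sigma^{-C_0}$.

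Consider the real function $a(x,v)=a_1(x+iv/2,x-iv/2)$ for $v\in\R^d$, $|v|\le2y+\sigma$. Its derivatives of order $i$ are $O(M\sigma^{-i})$, and
\[
W(x+iv/2)=a+v\cdot\nabla_va+\tfrac i2\,v\cdot\nabla_xa .
\]
It follows that $|a|\ge cM\sigma^2$ on a ball of radius $c\sigma^3$, on which $|v|\le2y+\sigma/2$.

We need $a$ to be large and positive. For each $v$ we have $\int a\,dx=\int W$. Apply \eqref{eq:factor} on the diagonal with the even index $j=d+1$. Lemma \ref{lem:reg} then bounds $\int W^j$, and H\"older's inequality gives $|\int W|\le C\sigma^{-d-2}M^{1-1/(3j)}$. For large $C_0$ this is negligible compared with $M\sigma^{3d+2}$. So, whatever the sign of $a$ on the ball above, $a\ge M\sigma^{4d+3}$ on some ball of radius $\sigma^{4d+5}$ in $(x,v)$.

\noindent
3. Over this ball, choose the last coordinate of $v\in\R^D$ so that $\gamma=s^2-|v|^2$ lies in $[M^{-3/4},2M^{-3/4}]$. The resulting set has measure at least $\Lambda^{-C}$. For large $C_0$, the quantity $\gamma M^{2/3}\sigma^{-2}$ is small on it, and $\gamma a\ge\sigma^{-2}$. Then \eqref{eq:factor} gives
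\[
u\ge\frac12\sum_{n\ge0}\frac{(\gamma a/4)^n}{n!^2}\ge e^{1/(2\sigma)} .
\]
This contradicts \eqref{eq:uL2}.
\end{proof}

We now pass to the unit $\rho_1=(1-2\kappa)\sigma$. By Lemma \ref{lem:flat} and \eqref{eq:tail}, $W$ is $(B,J)$-admissible with
\[
B=\sigma^{-C_1},\qquad C_1=C_0+d+1 .
\]
Depth is measured with $g(x)=h(\rho_1x)/\rho_1$. Then $M(l)\le\Lambda$ for all $l>0$ by \eqref{eq:curved}, and $M(4\kappa)\le2B$. The next proof uses the familiar device of choosing a point where a weighted supremum is attained; compare \cite{PQS}.

\begin{lemma}\label{lem:growth}
We have $M(l)\le B^2l^{-5/2}$ for $0<l\le4\kappa$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $l$ maximize $l^{5/2}M(l)$ on $(0,4\kappa]$, and suppose that the maximum exceeds $B^2$. Put $M=M(l)$ and $Y=l\sqrt M$. Then $B\le Y\le\Lambda$ and $l\ge\Lambda^{-1/2}$. Maximality gives $M(l/8)\le CM$ and $\cE(l/2)\le e^{CY}$. There is a $z_0$ of depth at least $l$ such that $|W|\ge M/4$ on a ball of radius $cl$ about $z_0$. For $z,z'$ in this ball and $j\le Y$, \eqref{eq:cauchy} and Corollary \ref{cor:prop} give
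\begin{equation}\label{eq:two}
|a_j|\le(CM)^j/j!,\qquad|a_j|\le C^jj!\,e^{CY}.
\end{equation}

Write \eqref{eq:transport} as $a_j=W^{-1}\big(\Delta_za_j+(j+1+w\cdot\nabla_z)a_{j+1}\big)$. Starting from $a_0=1$, apply this identity $n=\lfloor c'Y\rfloor$ times, using Cauchy's estimates on $n$ equally spaced balls. We obtain
\[
1\le\sum_{j=0}^n\binom nj\Big(\frac{Cn^2}{Y^2}\Big)^{n-j}\Big(\frac{Cn}M\Big)^j\sup|a_j| .
\]
By the first bound in \eqref{eq:two}, the terms with $j\le n/2$ sum to at most $(Cc')^n$. We fix $c'$ with $Cc'\le1/4$. By the second bound, the other terms sum to at most $e^{CY}(Cl)^n$. Since $l\le4\kappa$, this is less than $1/2$ for small $\kappa$, a contradiction.
\end{proof}

\subsection{Frequencies with $\mu(|\xi|)\le\Lambda^3$}

This is where the curvature of the tube is used. Put $\nu=\eps\sigma^3$ and take $q_1\ge5C_1+20$. Fix $\omega$ and a real $x_0$ with $|\rho_1x_0|\le R$. Let
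\[
g_0=g(x_0),\qquad W_m=\partial_\omega^mW/m! .
\]
The Lipschitz constant of $g$ is $O(\eps\sigma)$. So for every real $x$ and every $\varrho\le2$,
\begin{equation}\label{eq:disc}
x+\lambda\omega\ \text{ has depth at least }\ g(x)-\varrho-\eps^2\quad\text{when }|\lambda|\le\varrho .
\end{equation}
In particular, Lemma \ref{lem:growth} with $l=\eps^2$ gives
\begin{equation}\label{eq:low}
|W_m(x_0)|\le B^2\eps^{-5}(g_0-2\eps^2)^{-m},\qquad m\ge0 .
\end{equation}

\begin{lemma}\label{lem:xray}
If $\nu^{-3/2}\le m\le\Lambda^3$, then $|W_m(x_0)|\le g_0^{-m}e^{-\nu m/4}$.
\end{lemma}

\begin{proof}
1. Since $d\ge5$, there is a two-dimensional subspace $\Pi$ orthogonal to $x_0$ and $\omega$. For $b\in\Pi$ with $|b|\le\delta$ we have $g(x_0+b)=g_0+\eps\sigma\rho_1|b|^2$. Put $\varrho=g_0+2\nu$. By \eqref{eq:disc}, the points $x_0+b+\lambda\omega$ with $|\lambda|\le\varrho$ and $\delta/2\le|b|\le\delta$ have depth at least $\nu$. Cauchy's estimate gives
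\begin{equation}\label{eq:annulus}
\begin{aligned}
|W_m(x_0+b)|&\le\Lambda\varrho^{-m}&&(\delta/2\le|b|\le\delta),\\
|\nabla W_m(x_0+b)|&\le\Lambda^2(g_0-2\eps^2)^{-m}&&(|b|\le\delta).
\end{aligned}
\end{equation}

\noindent
2. Let $b,b'\in\Pi$ have length $\delta/2$. Put $X(\lambda)=a_1(x_0+b+\lambda\omega,\,x_0+b'+\lambda\omega)$, and define $\widetilde X$ in the same way from $\tilde a_1$. The $m$-th Taylor coefficient $X_m$ of $X$ is the mean of $W_m(x_0+\cdot)$ over the chord $[b',b]$.

Compute $X_m$ by Cauchy's formula on the circle $|\lambda|=\varrho$, with its two arcs in $|\Re\lambda|\le\delta/2$ replaced by horizontal segments. If $\kappa\ll\delta^2$, this contour lies in $|\Im\lambda|\le1-\delta^2/16$, where $|X|\le B$. On the segments $|X-\widetilde X|\le e^{-cJ}$. This follows from Proposition \ref{prop:prop} and the two-constants theorem in the rectangle $|\Re\lambda|<\delta$, $|\Im\lambda|<1$.

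Replace $X$ by $\widetilde X$ on the segments, and deform them back to the arcs. By \eqref{eq:tilde} and Lemma \ref{lem:growth}, $|\widetilde X|\le\cE(\nu)\le\exp(CB\nu^{-1/4})$ on the arcs. Thus
\[
|X_m|\le\exp(CB\nu^{-1/4})\varrho^{-m}+2^me^{-cJ}\le g_0^{-m}e^{-\nu m},
\]
because $\nu m\ge\nu^{-1/2}\gg B\nu^{-1/4}$ and $J\gg m$.

\noindent
3. Let $f(b)=g_0^m\chi(b)W_m(x_0+b)$ on $\Pi$, where $\chi$ is a cutoff equal to one for $|b|\le\delta/2$ and supported in $|b|\le\delta$. By step 2 and \eqref{eq:annulus}, every line integral of $f$ is $O(e^{-\nu m})$. Hence $\|\wh f\|_\infty\le Ce^{-\nu m}$. Also $\|\nabla f\|_\infty\le C\Lambda^2e^{C\eps^2m}$. Convolution with a Gaussian shows that, in the plane,
\[
|f(0)|\le C\|\wh f\|_\infty^{1/3}\|\nabla f\|_\infty^{2/3}.
\]
Since $\eps^2\ll\nu$ and $\log\Lambda\ll\nu m$, the lemma follows.
\end{proof}

Now let $\mu(|\xi|)=\sigma|\xi|\le\Lambda^3$, and take $\omega=\hat\xi$ and $m=\lfloor\sigma|\xi|\rfloor$. By \eqref{eq:H} and \eqref{eq:phi}, $|\partial_\omega^m(V-V_K)|\le\sigma^{-m}e^{-N/40}$. Returning to the original unit, \eqref{eq:low} and Lemma \ref{lem:xray} give
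\[
|\partial_\omega^mV(x)|\le\Lambda_m\,m!\,\sigma^{-m}e^{-\eps m|x|^2},\qquad|x|\le R .
\]
Here $\Lambda_m=C\sigma^{-2}B^2\eps^{-5}$ for $m<\nu^{-3/2}$, and $\Lambda_m=e^{-\nu m/5}$ otherwise. We integrate by parts $m$ times and use $|\omega\cdot\zeta|\ge|\xi|$ and Stirling's formula:
\[
|\wh V(\zeta)|\le C\Lambda_m\sqrt{m+1}\,\sup_xe^{\eta\cdot x-\sigma|\xi|(1+\eps|x|^2)}=C\Lambda_m\sqrt{m+1}\,e^{-\Psi(\zeta)} .
\]
If $q_2$ is large in terms of $q_1$ and $d$, then $C\Lambda_m\sqrt{m+1}\le\frac12\Lambda\langle\xi\rangle^{-d-1}$ in both cases. This proves Proposition \ref{prop:boot} for these frequencies.

\subsection{Frequencies with $\mu(|\xi|)\ge\Lambda^3$}

Here the term of $a_j$ that is linear in the potential dominates. Fix $\zeta=\xi+i\eta$, and write $\mu=\mu(|\xi|)$ and $\rho_0=\mu/|\xi|$. Note that $\eps\mu\gg\log|\xi|$.

\smallskip\noindent
1. Suppose first that $|\eta|\ge8(R+1)\eps\mu$. On the real line $\xi+t\hat\eta$, \eqref{eq:H} gives $|\wh V|\le\Lambda\exp(-\mu+\min(\sigma|t|,\mu))$. Since $\wh V$ has exponential type $R$, the Poisson inequality in the half-plane yields
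\[
\log|\wh V(\zeta)|\le\log\Lambda-\mu+R|\eta|+C\sigma|\eta|\log\frac1{\eps\sigma}\le\log\Lambda-\mu+(R+1)|\eta| .
\]
This suffices, because $|\eta|^2/(4\eps\mu)\ge2(R+1)|\eta|$. From now on $|\eta|\le8(R+1)\eps\mu$.

\smallskip\noindent
2. Take $K=C_2|\xi|$, with $C_2$ large in terms of $\kappa$ and $d$. For small $\beta$ we have $\mu(k)\ge(1-\kappa)\rho_0k$ for $k\le200\sqrt d\,K$. By \eqref{eq:H} and \eqref{eq:phi}, the potential in the unit $\rho_1=(1-\kappa)\rho_0$ is $(B,J)$-admissible with $B=\Lambda\rho_1^{-d}\le\mu^{1/2}$.

Let $j=\lceil\vartheta\mu\rceil$, and let $f(x)=a_j(x,x)$ be the coefficient belonging to $V_K$. Apply Corollary \ref{cor:prop} with $g=1$ and $l=\kappa$; its hypothesis holds when $C_2$ is large. Shifting the contour by $-i(1-\kappa)\rho_1\hat\xi$, we get
\[
|\wh f(\zeta)|\le C^jj!\,\rho_0^{-2j}e^{-(1-3\kappa)\mu},
\]
with $C$ absolute. By \eqref{eq:fourier}, the linear term of $\wh f(\zeta)$ is $\ell_j\wh V_K(\zeta)$, where
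\[
\ell_j=(\zeta^2)^{j-1}\frac{(j-1)!}{(2j-1)!},\qquad|\ell_j|\ge\frac{c\,|\zeta^2/4|^{j-1}}{\sqrt j\,(j-1)!}.
\]
For small $\vartheta$ and $\kappa\le\vartheta/3$ it follows that
\begin{equation}\label{eq:lin}
|\wh f(\zeta)/\ell_j|\le|\xi|^2(C\vartheta)^{2j}e^{-(1-3\kappa)\mu}\le e^{-(1+\vartheta)\mu}.
\end{equation}

\smallskip\noindent
3. It remains to estimate the terms with $n\ge2$ factors. By the implicit function theorem there is a scalar multiple $O$ of a complex orthogonal matrix with $O\xi=\zeta$ and $|O-I|\le C\eps\rho_0$. The $n$-th term of $\wh f(\zeta)$ equals
\begin{equation}\label{eq:nth}
\frac{(\det O)^{n-1}}{n!\,(j-n)!}\int_{\xi_1+\dots+\xi_n=\xi}\Big(\frac{\zeta^2}{|\xi|^2}\var k\Big)^{j-n}\prod_i\wh V_K(O\xi_i),
\end{equation}
where the $\xi_i$ are real. Indeed, the substitution $\xi_i\mapsto O\xi_i$ is valid for real matrices near $I$, and extends to complex ones by analyticity and the Gaussian decay of $\wh V_K$.

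Put $e=|\Xi|-|\xi|\ge0$. We claim that
\begin{equation}\label{eq:prod}
\prod_i|\wh V_K(O\xi_i)|\le\exp\big(-\Psi(\zeta)-\tfrac14\rho_0e\big)\prod_iC\Lambda\langle\xi_i\rangle^{-d-1}.
\end{equation}
Each factor is at most $C\Lambda\langle\xi_i\rangle^{-d-1}\exp(-0.9\rho_0|\xi_i|)$. This follows from \eqref{eq:phi}, together with \eqref{eq:H} for $|\xi_i|\le100\sqrt d\,K$ and the exponential type of $\wh V$ beyond. It proves \eqref{eq:prod} when $e\ge|\xi|$.

If $e\le|\xi|$, then $|\wh\varphi(O\xi_i)|\le2$. Consider the homogeneous functions
\[
\cN_0(\xi')=|\Re O\xi'|,\qquad\cN(\xi')=\cN_0(\xi')-\frac{|\Im O\xi'|^2}{4\eps\rho_0^2\,\cN_0(\xi')} .
\]
Both differ from $|\xi'|$ by $O(\eps)$ in $C^2$ on the unit sphere. Subtracting their linearizations at $\xi$, we find
\[
\sum_i\cN(\xi_i)\ge\cN(\xi)+\frac e2,\qquad\sum_i\cN_0(\xi_i)\le|\xi|+2e .
\]
Moreover $\rho_0\cN(\xi)=\Psi(\zeta)$, and $\mu(k)\ge\rho_0k-C\beta\rho_0(k-|\xi|)_+$ for $k\le3|\xi|$, with $C$ absolute. Hence $\sum_i\Psi(O\xi_i)\ge\Psi(\zeta)+(\frac12-C\beta)\rho_0e$, and \eqref{eq:prod} follows from \eqref{eq:H}.

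Finally, $\var k\le|\Xi|^2/4$ and $(|\Xi|/|\xi|)^{2j}\le\exp(3\vartheta\rho_0e)$, which \eqref{eq:prod} absorbs for $\vartheta\le1/12$. The $n$-fold convolution of $\langle\xi\rangle^{-d-1}$ is at most $C^n\langle\xi\rangle^{-d-1}$. After division by $|\ell_j|$, the terms \eqref{eq:nth} with $n\ge2$ therefore sum to at most
\[
\sqrt j\sum_{n\ge2}\Big(\frac{Cj}{|\xi|^2}\Big)^{n-1}(C\Lambda)^n\langle\xi\rangle^{-d-1}e^{-\Psi(\zeta)}\le\frac{C\Lambda^2}{\sqrt j}\langle\xi\rangle^{-d-1}e^{-\Psi(\zeta)} .
\]
Here we used $|\xi|\ge j\ge\vartheta\Lambda^3$. Together with \eqref{eq:lin} and $|\wh\varphi(\zeta)|\ge1/2$, this gives \eqref{eq:H} with $C\Lambda^{1/2}$ in place of $\Lambda$. The proof of Proposition \ref{prop:boot} is complete. \qed

\section{Compactness of the iso-resonant set $\cI_R(V_0)$}\label{sec:compact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inserting the Gevrey bounds for $V_0$ into \eqref{eq:FK} gives $|Q_j(V_0)|\le C^j(2j)!^{\alpha_d-1}j!$. So $V_0$ satisfies \eqref{eq:hyp} for some $A$.

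By the Poisson formula, iso-resonant potentials have the same regularized wave trace for $t\ne0$. For $j>d/2$, the coefficient of $|t|^{2j-d}$ in its expansion at $t=0$ is a fixed nonzero multiple of $Q_j$; see \cite[Chapter 4]{Me}, \cite{SBZ} and \cite[Section 3]{HW}. Thus every $V\in\cI_R(V_0)$ satisfies \eqref{eq:hyp} with the same $A$. By Theorem \ref{thm:bound} and the Arzel\`a--Ascoli theorem, $\cI_R(V_0)$ is relatively compact in $C_0^\infty(\overline B_R(0))$.

Closedness follows as in \cite[Section 5]{HW}. If $V_n\in\cI_R(V_0)$ converges to $V$, then $D_{V_n}\to D_V$ locally uniformly. The limit is not identically zero, since $D_V(it)\ne0$ for large $t$. By Hurwitz's theorem, $D_V$ has the same zeros as $D_{V_0}$, with the same orders.
\end{proof}

\section{Appendix: Gevrey regularity}\label{sec:gevrey}

The following lemma starts the continuity argument. Its constants depend on $V$.

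\begin{lemma}\label{lem:gevrey}
Let $\alpha>1$. If $V\in C_0^\infty(\R^d;\R)$ satisfies $|Q_j(V)|\le A^jj!^{2\alpha-1}$ for $j\ge d$, then $V$ is Gevrey of order $\alpha$.
\end{lemma}

\begin{proof}
Put $a=1/\alpha$, $a'=(1+a)/2$ and $b=(1-a')/2$. For small $\rho>0$ let
\[
X_m=\||\xi|^m\wh V\|_2,\qquad G_m=\rho^{-m}(m/e)^{\alpha m},\qquad\psi_m(k)=\int_0^k\min((\rho t)^a,m)\frac{dt}t ,
\]
with $G_0=1$. The function $\psi_m$ is concave, $k\psi_m'\le a\psi_m$, and $k^i\le G_ie^{\psi_m(k)}$ for $i\le m$. We prove by induction that $X_m\le X_0e^{bm}G_m$, which implies the lemma. We may assume $V\neq0$. The bound holds for $m\le d$ when $\rho$ is small. The constants below are independent of $m$ and $\rho$.

Assume the bound for all orders below $m$, and put $\psi=\psi_{m-1}$. If $i=\min(\lfloor(\rho k)^a\rfloor,m-1)$, then $e^i\le e^{\psi(k)}\le Ck^i/G_i$. Hence
\[
\|e^{\psi}\wh V\|_2\le Ce^{bm},\qquad\|e^{a'\psi}\wh V\|_2\le C,\qquad\|e^{a\psi}\wh V\|_1\le C .
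\]
The last bound follows from the second by H\"older's inequality, since $\wh V$ is a Schwartz function.

Order a closed list by decreasing length. Then $|\xi_2|\le|\xi_1|\le|\Xi|/2$, and the tangent lines of $\psi$ at $|\xi_1|$ and $|\xi_2|$ give
\[
2\psi(|\Xi|/2)\le\psi(|\xi_1|)+\psi(|\xi_2|)+a\sum_{i\ge3}\psi(|\xi_i|).
\]
The quadratic term of $Q_{m+2}$ in \eqref{eq:Q} is $X_m^2\,m!/(2(2m+1)!)$. For the other terms we use $\var k\le(|\Xi|/4)^2$, the last inequality and Young's inequality. This gives
\[
X_m^2\le C\sqrt m\,\Big(4^mm!\,|Q_{m+2}|+e^{2bm}\sum_{n=3}^{m+2}(Cm)^{n-2}G_{m+2-n}^2\Big).
\]
Since $G_{m+2-n}\le(C\rho/m)^{n-2}G_m$, the right side is at most $((C\rho)^{2m}+C\rho^2)e^{2bm}G_m^2$. For small $\rho$ this closes the induction.
\end{proof}

\section{Appendix: Various estimates}\label{sec:estimates}

\subsection{Paths in momentum space}

\begin{lemma}\label{lem:loop}
Let $\Xi$ be a closed list and $p=|\Xi|/4>0$. Then $\var k\le p^2$. For every $h>0$ there is a $c>0$ with the following property. If $\var k\ge(1-c)p^2$, then, after a rotation of the circle $\R/\mathbb Z$ and for some $\omega$, the function $(k-\bar k)/p$ is within $h$ of $\omega$ on $[h,\frac12-h]$ and within $h$ of $-\omega$ on $[\frac12+h,1-h]$.
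\end{lemma}

\begin{proof}
Normalize $p=1$ and $\bar k=0$. More generally, let $k$ be any function on the circle of mean zero and total variation at most $4$. Filling in its jumps gives a closed curve. If $a$ and $b$ bisect its length, then $|k-\frac{a+b}2|\le\frac12(|k-a|+|k-b|)\le1$. So $\var k\le1$.

If equality holds, then $|k|=1$ almost everywhere and $b=-a$ for every bisecting pair. Taking $|a|=1$, we see that both halves of the curve are straight. So $k=\pm a$ on two half circles.

A sequence with $\var k\to1$ has a subsequence converging almost everywhere to such a function. Arbitrarily small neighborhoods of the two jumps then carry variation tending to $4$. The variation elsewhere tends to zero, so the convergence there is uniform.
\end{proof}

\begin{lemma}\label{lem:ellipse}
Let $\gamma>0$, $|v|\le\frac1{50}$ and $L=(\gamma+|v|^2)^{1/2}\in[1.9,2.1]$. Then every list satisfies
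\[
\sqrt{\gamma\var k}+|v\cdot\bar k|\le\tfrac12\sqrt{\gamma|\xi|^2+(v\cdot\xi)^2}+0.96\,(|\Xi|-|\xi|).
\]
\end{lemma}

\begin{proof}
We may assume $v\cdot\bar k\ge0$. By duality the left side equals $\int_0^1k\cdot y'\,d\theta=\sum_i\xi_i\cdot y(\theta_i)$ for a curve $y$ from $-v/2$ to $v/2$ with $\int|y'|^2=L^2$. The curve has length at most $L$, so it lies in the ellipsoid
\[
E=\{y:\ e(y):=L-|y-v/2|-|y+v/2|\ge0\}.
\]
The semi-axes of $E$ are $L/2$ and $\sqrt\gamma/2$, and its support function is $h_E(\xi)=\frac12(\gamma|\xi|^2+(v\cdot\xi)^2)^{1/2}$. Let $\|\cdot\|$ be the norm with unit ball $E$. Let $y_0$ be a point of the curve of maximal norm, and put $y_1=y_0/\|y_0\|$. We claim that
\[
\|y-0.1y_1\|\le0.9\qquad\text{along the curve.}
\]

This is clear if $\|y\|\le0.8$. On the set $\|y\|\ge0.8$, the function $f(y)=|y+v/2|-|y-v/2|$ is $0.05$-Lipschitz. As the curve visits both $y$ and $y_0$,
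\[
|y-y_0|-\tfrac12|f(y)-f(y_0)|\le\tfrac12(e(y)+e(y_0))\le2.1\,(1-\|y\|).
\]
Hence $\|y-y_0\|\le2.3(1-\|y\|)$ and $\big\|y/\|y\|-y_1\big\|\le6(1-\|y\|)$. So $\|y-0.1y_1\|\le\|y\|-0.1+0.6(1-\|y\|)\le0.9$, as claimed.

It follows that $\sum_i\xi_i\cdot y(\theta_i)\le0.1h_E(\xi)+0.9\sum_ih_E(\xi_i)$. The radii of curvature of $E$ are at most $L^2/(2\sqrt\gamma)\le1.06$. So $E$ lies in the ball of radius $1.06$ tangent to it at the point with outer normal $\hat\xi$. This gives $\sum_ih_E(\xi_i)\le h_E(\xi)+1.06(|\Xi|-|\xi|)$, and the lemma follows.
\end{proof}

\subsection{Propagation of smallness}

We use two classical facts. The \emph{two-constants theorem} concerns a function $f$ holomorphic in a plane domain. If $|f|\le M$ there, and $|f|\le m\le M$ on a part of the boundary that has harmonic measure $\theta$ at $\lambda$, then $|f(\lambda)|\le m^\theta M^{1-\theta}$.

The second fact follows by applying this in one variable at a time along a chain of polydiscs, together with Cauchy's estimates. Let $\Omega\subset\C^n$ be a domain and $\Omega'\subset\Omega$ a compact set. Let $\Sigma\subset\Omega$ be a nondegenerate box that is a product of real or imaginary intervals. Then there are $C>0$ and $\theta\in(0,1)$ such that every holomorphic $f$ on $\Omega$ satisfies
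\begin{equation}\label{eq:smallness}
\sup_{\Omega'}|f|\le C\,\|f\|_{L^2(\Sigma)}^{\theta}\,\big(\sup_\Omega|f|\big)^{1-\theta}.
\end{equation}

\end{document}
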